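\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand\bbH{\mathbb H}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\CI{\mathcal C^\infty}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\gm{\mathfrak m}
\newcommand\gn{\mathfrak n}
\newcommand\gp{\mathfrak p}
\newcommand\pa{\partial}
\newcommand\bM{\overline M}
\newcommand\hM{\widehat M}

\begin{document}
\title{Polar coordinates at infinity for toric hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

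\begin{abstract}
We give a short proof of Rochon's theorem that the order 1 Taub-NUT deformations of an asymptotically conical toric hyperk\"ahler manifold are twisted quasi-foliated boundary metrics, with volume growth of order one less than the dimension. The proof takes place on the manifold itself and consists mainly of passing to polar coordinates. It allows the fixed set to have several components at infinity. We also give direct proofs of his two companion theorems, on generic toric quotients and on deformations of maximal order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hyperk\"ahler metric is one that is K\"ahler for three complex structures $J_1,J_2,J_3$ multiplying like the unit quaternions. Many complete examples come from the quotient construction of \cite{HKLR}, among them the ALE spaces of Kronheimer \cite{Kr}. In higher dimensions such quotients often have a singular cone at infinity, and their ends are best described by manifolds with corners. For instance, following a proposal of Melrose, Dimakis and Rochon \cite{DR} showed that generic quiver varieties are quasi-asymptotically conical (QAC) in the sense of \cite{DM,CDR}.

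The toric examples \cite{BD,Bi} are the quotients
$$M_\zeta=\mu_N^{-1}(-\zeta)/N$$
of $\bbH^d$ by a subtorus $N$ of the diagonal torus $T^d$, together with their Taub-NUT deformations. Rochon \cite{R} proved three theorems about their ends. In the first, $N$ satisfies the unimodularity condition needed for smoothness, recalled in Section~\ref{s3}.

\begin{theorem}[{\cite[Theorem 1.1]{R}}]\label{A}
The metric of $M_\zeta$ is QAC for generic $\zeta$.
\end{theorem}

The second is the principal result of \cite{R} and our main subject. Theorem~\ref{main} and Proposition~\ref{vol} give a more precise statement.

\begin{theorem}[{\cite[Theorem 1.3]{R}}]\label{B}
Suppose that $M_\zeta$ is asymptotically conical. Then each of its Taub-NUT deformations of order $1$ is a twisted quasi-foliated boundary metric. It is complete, has bounded geometry, and has volume growth of order $\dim M_\zeta-1$.
\end{theorem}

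Earlier, Min \cite{Min} had found the volume growth and the asymptotic cone for the deformation of a hyperk\"ahler cone by a locally free circle action.

The proof in \cite{R} resolves the ambient space $\bbH^d\times\operatorname{Im}\bbH$. It then desingularizes the moment map equations region by region, studies the action of $N$ on each face, and descends to the quotient. We keep from \cite{R} the four types of faces, their weights and a square root change of smooth structure. The ambient analysis is replaced by three observations about the Killing field $\xi$ of the deformation and its moment map $\mu$.
\begin{enumerate}
\item The deformed metric has inverse $h^{-1}+\xi\otimes\xi$, where $h=g+|d\mu|^2$. This is the formula for a Cheeger deformation \cite{Ch}, and it remains valid where $\xi$ vanishes.
\item The components of $d\mu$ are orthogonal and have length $|\xi|$. This gives all the transversality needed for the compactification.
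\item Written in polar coordinates, the forms whose squares add up to $h$ become the generators of the twisted cotangent bundle. One computation covers all faces and corners.
\end{enumerate}
The toric hypothesis is needed only for the volume. The argument also handles zeros of $\xi$ that the compactification of \cite{R} does not take into account (Remark~\ref{compare}).

Observation (1) also gives a quick proof of the third theorem.

\begin{theorem}[{\cite[Theorem 1.7]{R}}]\label{C}
Each Taub-NUT deformation of order $d$ of $\bbH^d$ is a quasi-fibered boundary (QFB) metric, smooth up to the boundary. It has bounded geometry and volume growth of order $3d$, and its only tangent cone at infinity is Euclidean $\bbR^{3d}$.
\end{theorem}

We do not revisit the corollaries of \cite{R}, such as those on curvature decay and $L^2$ cohomology.

Section~\ref{s2} recalls the definitions. Section~\ref{s3} fixes the toric notation and proves Theorem~\ref{A}. Section~\ref{s4} proves Theorem~\ref{B}, and uses nothing from Section~\ref{s3} beyond its opening paragraphs. Section~\ref{s5} proves Theorem~\ref{C}.

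\section{Twisted and foliated metrics on manifolds with fibered corners}\label{s2}

The notions in this section are those of \cite{CDR,CR} and \cite[\S2]{R}. Let $W$ be a compact manifold with corners. Its boundary hypersurfaces $H$ are embedded but may be disconnected. Let $x_H$ be a defining function of $H$, and put $v=\prod_Hx_H$.

\begin{definition}\label{fc}
$W$ has \textbf{fibered corners} if each $H$ carries a fiber bundle $\phi_H:H\to S_H$ and the hypersurfaces are partially ordered so that the following hold.
\begin{enumerate}
\item Two hypersurfaces are comparable exactly when they meet. If $H<G$, then $\phi_H|_{H\cap G}$ is onto and factors through $\phi_G$.
\item Near a point lying on exactly $H_1<\dots<H_k$ there are \textbf{adapted coordinates} $(x_1,y_1,\dots,x_k,y_k,w)$. This means that $x_i$ defines $H_i$ and that $\phi_{H_i}$ is the projection onto $(x_1,y_1,\dots,x_{i-1},y_{i-1},y_i)$.
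\end{enumerate}
\end{definition}

Choose nondecreasing weights $\gp(H)\in\{0,\frac12\}$, and let $v_{1/2}$ be the product of the $x_H$ of weight $\frac12$. A \textbf{distance function} $\rho$ is a smooth positive multiple of $(v\,v_{1/2})^{-1}$. (The positive factor can be absorbed in the defining function of a maximal hypersurface, so this agrees with \cite{CR,R}.)

Consider the smooth vector fields $V$ that are tangent to the fibers of every $\phi_H$ and satisfy $V\log\rho\in v\,\CI(W)$. They are the sections of a vector bundle ${}^\gp TW$. In adapted coordinates, put $v_i=x_i\cdots x_k$. The conditions on $V$ then say that ${}^\gp T^*W$ has the basis
\begin{equation}\label{basis}
\frac{d\log\rho}{v_1},\qquad \frac{dx_i}{v_i}\ \ (i<k),\qquad \frac{dy_i}{v_i},\qquad dw.
\end{equation}
It is also immediate from the definition that
\begin{equation}\label{rule}
\frac{d\varphi}{\prod_{H\in\mathcal S}x_H}\in\CI({}^\gp T^*W)\quad\text{if $\varphi$ is smooth and constant on the fibers of $\phi_H$ for all $H\in\mathcal S$.}
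\end{equation}

A \textbf{twisted QFB metric} is a smooth Euclidean metric on ${}^\cT TW=v_{1/2}\,{}^\gp TW$. We denote the sections of this bundle by $\cV_\cT$. If all weights vanish, the metric is \textbf{QFB}. If moreover $\phi_H$ is the identity on each maximal $H$, it is \textbf{QAC}.

\begin{definition}\label{fol}
Let $\cF$ be a foliation defined near $v_{1/2}^{-1}(0)$ and tangent to the boundary, with $\rho$ constant on its leaves. Suppose that it projects to a foliation of each $S_H$, and is tangent to the fibers of $\phi_H$ when $\gp(H)=0$. The local leaf spaces then inherit fibered corners, weights and $\rho$.

Let $\cV_\cF$ be the module generated locally by the fields tangent to the leaves and the lifts of the twisted fields of the leaf space. Away from $v_{1/2}^{-1}(0)$, let $\cV_\cF=\cV_\cT$. A \textbf{twisted quasi-foliated boundary metric} is a smooth Euclidean metric on the bundle whose sections are $\cV_\cF$.
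\end{definition}

Each of these modules is a Lie structure at infinity, that is, a locally free Lie algebra of fields tangent to the boundary that contains all fields supported in the interior. A smooth metric on the corresponding bundle is complete, has bounded curvature with all its derivatives \cite{ALN}, and has positive injectivity radius \cite{Bui}. This gives the assertions of bounded geometry in Theorems~\ref{B} and~\ref{C}.

Angle brackets around forms denote the module they generate over smooth functions. If a vector-valued function is written $\mathbf v=R\omega$, with $\omega$ a smooth unit vector, then $dR=\omega\cdot d\mathbf v$ and $d\mathbf v=\omega\,dR+R\,d\omega$. Hence
\begin{equation}\label{polar}
\langle d\mathbf v\rangle=\langle dR,\ R\,d\omega\rangle.
\end{equation}

The following standard example \cite{Ko,CDR} is used only for Theorems~\ref{A} and~\ref{C}.

\begin{example}\label{mb}
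Let $E=E_1\oplus\dots\oplus E_d$ be Euclidean, and put $E_I=\bigoplus_{l\in I}E_l$. Let $\cL$ be a family of subsets of $\{1,\dots,d\}$ that is closed under intersection and contains the whole set. In the radial compactification of $E$, blow up the spheres at infinity of the proper subspaces $E_I$, $I\in\cL$, in increasing order. The result $\widetilde E$ has fibered corners. Its hypersurfaces are $H_I=S_I\times\widetilde{E_{I^c}}$, fibered over the resolved sphere $S_I$ of $E_I$.

A boundary point $p$ determines a chain $\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_k$. Write
$$q=(R_1\omega_1,\dots,R_k\omega_k,z),\qquad x_j=R_{j+1}/R_j,\qquad R_{k+1}=1,$$
where $\omega_j$ is a unit vector of $E_{I_j\setminus I_{j-1}}$ and $z\in E_{I_k^c}$. Then $(x_j,\omega_j,z)$ are adapted coordinates near $p$, and $I_j$ is the smallest member of $\cL$ containing $I_{j-1}$ and the support of $\omega_j(p)$. For zero weights and $\rho=\sqrt{1+|q|^2}$, \eqref{basis} and \eqref{polar} show that the cotangent module is $\langle dR_j,R_j\,d\omega_j,dz\rangle=\langle dq\rangle$.
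\end{example}

\section{Generic toric quotients are quasi-asymptotically conical}\label{s3}

An element $e\in\bbR^d=\mathfrak t^d$ generates a Killing field $\xi_e$ on $\bbH^d$, with moment map $\mu_e=\sum_le_lX_l$. Here $X_l\in\bbR^3$ is quadratic in $q_l$, satisfies $|X_l|=|q_l|^2/2$, and identifies $\bbH/\bbS^1$ with $\bbR^3$. The gradients of the components of $\mu_e$ are $\pm J_\alpha\xi_e$. Since each $\mu_e$ is invariant, the four spaces $\{\xi_e\}$, $\{J_1\xi_e\}$, $\{J_2\xi_e\}$, $\{J_3\xi_e\}$ are mutually orthogonal at every point.

The Lie algebra $\gn$ of $N$ is the kernel of a surjection $\bbR^d\to\bbR^n$ that sends the standard basis to vectors $u_1,\dots,u_d\in\mathbb Z^n$. We put
$$L=\{\mu_e=-\zeta_e\ \text{for all }e\in\gn\},\qquad M_\zeta=L/N.$$
The functions $X_l$ identify $M_\zeta/T^n$ with an affine space $P$ of dimension $3n$. In particular $M_\zeta$ is connected, and it is compact only if it is a point.

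\emph{Unimodularity} means that any $n$ independent vectors $u_l$ form a basis of $\mathbb Z^n$. Every subset of the $u_l$ then spans a saturated lattice, so all stabilizers in $N$ are connected. At a point with support $S$, the stabilizer has Lie algebra $\gn_S=\{e\in\gn: e_l=0\text{ for }l\in S\}$. We call $\zeta$ \emph{generic} if it vanishes on no nonzero $\gn_S$.

As in \cite{DR,R}, we take the closure of $L$ in a many-body compactification. A basis of $\gn$ in echelon form replaces the induction on depth used there.

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Example~\ref{mb} to $E=\bbH^d$, with $\cL$ the family of sets $I$ that are maximal for their value of $\gn_I$. Let $p$ be a boundary point in the closure $\widetilde L$ of $L$, and put $\omega_{k+1}=z$. For $j\le k$, let $\gm_j$ be a complement of $\gn_{I_j}$ in $\gn_{I_{j-1}}$, and let $\gm_{k+1}=\gn_{I_k}$. Then $\gn=\bigoplus\gm_j$, and $L$ is cut out by the smooth functions
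$$f_e=\frac{\mu_e+\zeta_e}{R_j^2}=\sum_{i\ge j}\Big(\frac{R_i}{R_j}\Big)^2\mu_e(\omega_i)+\frac{\zeta_e}{R_j^2},\qquad e\in\gm_j.$$

No nonzero element of $\gm_j$ fixes $\omega_j(p)$. For $j\le k$ this follows from the minimality of $I_j$. For $j=k+1$, the equations $f_e(p)=0$ force $\zeta$ to vanish on $\gn_S$, where $S=I_k\cup\operatorname{supp}z(p)$, so $\gn_S=0$. Hence $N$ acts freely at $p$.

Put $\vartheta_e=\xi_e(\omega_j(p))\cdot\omega_j$ for $e\in\gm_j$. As $e$ runs over a basis of $\gm_j$, the vectors $\xi_e$ and $J_\alpha\xi_e$ at $\omega_j(p)$ are independent. If $j\le k$, they are tangent to the unit sphere, because $\mu_e(\omega_j(p))=0$, and $f_e=\mu_e(\omega_j)+O(x_j^2)$. So in all cases we may substitute the $f_e$ and $\vartheta_e$ for some of the coordinates of $\omega_j$. The new coordinates are still adapted, since on $H_{I_i}$ with $i\ge j$ these functions depend only on the base.

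Thus $\widetilde L=\{f=0\}$ near $p$. The set $\Sigma=\{f=\vartheta=0\}$ is a slice for $N$, because the matrix $(\xi_e\vartheta_{e'})$ is block triangular with invertible diagonal blocks. The remaining coordinates form a chart of $\widetilde L/N$.

For $I=I_i$, the set $H_I\cap\widetilde L$ is a product. The first factor is the subset of $S_I$ cut out by the equations with $j\le i$. On it $N$ acts with constant stabilizer $\exp\gn_I$, and the $\vartheta_e$ with $j\le i$ define a slice. The second factor is the analogue of $\widetilde L$ for $\exp\gn_I$ acting on $\bbH^{I^c}$. So the quotient of $H_I\cap\widetilde L$ fibers over the quotient of the first factor, and these bundles satisfy Definition~\ref{fc} with the charts above. On a maximal hypersurface the fiber is a compact toric quotient, hence a point.

By \eqref{basis}, the QAC tangent bundle of $\Sigma$ is the subbundle of the trivial bundle $\bbH^d$ annihilated by the forms $R_j\,df_e$ and $R_j\,d\vartheta_e$. The quotient metric measures the component of a vector orthogonal to the fields $\xi_e/R_j$. These fields are smooth sections of the trivial bundle. At $p$ they equal $\xi_e(\omega_j(p))$, so they are independent and are the metric duals of the $R_j\,d\vartheta_e$. They are therefore orthogonal to $\Sigma$ at $p$, and the quotient metric is smooth and positive definite there.
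\end{proof}

Along $H_I$, each of the vectors $\xi_e/R_j$ and $J_\alpha\xi_e/R_j$ lies in $\bbH^I$ or in $\bbH^{I^c}$. The metric there is thus the orthogonal sum of a cone metric and the metric of the fiber, which is the property called exactness in \cite{R}.

\section{Deformations of order 1 in the asymptotically conical case}\label{s4}

Let $\bbR^m$ act on a hyperk\"ahler manifold $(M,g)$, with generators $\xi_1,\dots,\xi_m$ and an invariant moment map $\mu:M\to\bbR^{3m}$. In the toric case the action is given by a linear map $\sigma:\bbR^m\to\mathfrak t^d$ that is injective modulo $\gn$. The \textbf{Taub-NUT deformation} $g_\sigma$ of order $m$ is the hyperk\"ahler quotient of $M\times\bbH^m$ by $\bbR^m$, which acts on $\bbH^m$ by real translations \cite{Bi}. The next lemma is the dual form of a well-known formula, see \cite{GRG,Min}.

\begin{lemma}\label{cheeger}
With $h=g+|d\mu|^2$, we have $g_\sigma^{-1}=h^{-1}+\sum_l\xi_l\otimes\xi_l$.
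\end{lemma}
\begin{proof}
The level set of the moment map is the product of the graph of $\mu$ with $\bbR^m$, so it is $(M\times\bbR^m,h+|d\tau|^2)$. The quotient map to $(M,g_\sigma)$ is a Riemannian submersion. Its differential along $\tau=0$ is $(V,\dot\tau)\mapsto V-\sum_l\dot\tau_l\xi_l$. Pulling back by a Riemannian submersion preserves the length of a covector $\alpha$, so $|\alpha|^2_{g_\sigma}=|\alpha|_h^2+\sum_l\alpha(\xi_l)^2$.
\end{proof}

For the rest of this section $m=1$ and $M$ is connected. We make two assumptions.
\begin{enumerate}
\item[(A1)] $M$ is the interior of a compact manifold $\bM$ with boundary defining function $x=1/r$. The metric $g$ is a smooth metric on the bundle whose dual is generated by $dr$ and the forms $r\,df$, $f\in\CI(\bM)$.
\item[(A2)] The generator $\xi\not\equiv0$ comes from a torus acting smoothly on $\bM$ and preserving $x$. The function $x^2\mu$ is smooth on $\bM$.
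\end{enumerate}

These hold in the setting of Theorem~\ref{B}. There the asymptotically conical case is the one in which $N$ acts freely on $L$ and on $\mu_N^{-1}(0)\setminus\{0\}$. Take $r=\sqrt{1+|q|^2}$ and $(x,\omega)=(1,q)/r$, so that the equations of $L$ read $\mu_e(\omega)+x^2\zeta_e=0$. At $x=0$ their gradients $J_\alpha\xi_e$ are independent and tangent to the sphere. Hence the closure $\overline L$ is a manifold with boundary, on which $N$ acts freely. Property (A1) passes from $\bbH^d$ to $\overline L$. It then passes to $\bM=\overline L/N$, because the fields $x\xi_e$, $e\in\gn$, span a subbundle. Finally, $T^d$ acts on $\bM$ and $x^2\mu=\mu_{\sigma(1)}(\omega)$.

The compactification is built from $r$ and three more $\xi$-invariant functions,
$$s=\sqrt{1+|\xi|_g^2},\qquad t=\sqrt{s^2+|\mu|^2},\qquad \rho=\sqrt{r^2+t^2}.$$

Let $F\subset\bM$ be the zero set of $\xi$. Linearize the torus action near a point of $\pa F=F\cap\pa\bM$. This gives coordinates $(x,y,\chi)$ in which $y$ are coordinates on $\pa F$ and $\xi$ acts on $\chi$ alone, by an invertible skew matrix. By (A1), $x^2|\xi|^2$ is a positive definite quadratic form in $\chi$ with smooth coefficients. Multiplying $\chi$ by the square root of this form, we arrange that
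$$|\xi|=|z|,\qquad z=r\chi.$$

Let $Y=[\bM;\pa F]$, with new face $A$ and lifted boundary $B$. The blow-up introduces the polar coordinates
$$(x,\chi)=a\,(b,z/s),\qquad a=s/r,\qquad b=1/s.$$
So $a$ and $b$ are global defining functions of $A$ and $B$. Away from $A$, terms involving $y$ are to be omitted from all formulas below.

\begin{lemma}\label{Y}
The following hold on $Y$.
\begin{enumerate}
\item The function $\nu=\mu/s^2$ is smooth, and $\xi$ lifts to a smooth field with no zero on $B$.
\item The lift of the cotangent module in (A1) is $\langle dr,\ r\,dy,\ ds,\ s\,df: f\in\CI(Y)\rangle$.
\item Let $(a,y,b,w)$ be coordinates near $p\in B$, or $(b,w)$ if $p\notin A$. Then $\pa_w\nu(p)$ is surjective onto $\bbR^3/\bbR\nu(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Away from $A$ the function $a$ is smooth and positive on $\bM$, so (1) and (2) are clear there.

(1) Since $d\mu$ vanishes on $F$, $\mu$ is locally equal to a constant $\mu_0$ on $F$. Taylor's formula for $x^2(\mu-\mu_0)$ gives $\mu=\mu_0+Q(z,z)$, with $Q$ smooth on $\bM$. Hence $\nu=b^2\mu_0+Q(z/s,z/s)$ is smooth. The field $\xi$ lifts because it vanishes on $\pa F$. It has no zero on $A\cap B$, because an invertible skew matrix fixes no point of the sphere.

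(2) The module is $\langle dr,r\,dy,r\,d\chi\rangle=\langle dr,r\,dy,dz\rangle$. By \eqref{polar} applied to $(1,z)=s\,(b,z/s)$, we have $\langle dz\rangle=\langle ds,s\,d(b,z/s)\rangle$. Every $f$ is a smooth function of $(a,y,b,z/s)$, so it remains to note that
\begin{equation}\label{small}
s\,da=a\,(ds-a\,dr),\qquad s\,dy=a\,r\,dy,\qquad s\,db=-b\,ds.
\end{equation}

(3) By (2) and \eqref{small}, the forms $dr,r\,dy,ds,s\,dw$ are a basis near $p$, with the first two omitted if $p\notin A$. By \eqref{small} again,
$$s^{-1}d\mu=2\nu\,ds+s\,d\nu=2\nu\,ds+\pa_w\nu\cdot s\,dw\qquad\text{at }p.$$
The three components of $s^{-1}d\mu$ are dual to $\pm J_\alpha\xi/s$, so their Gram matrix is $(1-b^2)\,\mathrm{Id}$. They are therefore independent at $p$. This says that $\nu(p)$ and the image of $\pa_w\nu(p)$ span $\bbR^3$.
\end{proof}

By (3), $\nu$ can serve as three of the coordinates $w$ near a point of $Z=\{b=0,\ \nu=0\}$. Near any other point of $B$, two local coordinates $\vartheta$ of $\mu/|\mu|\in\bbS^2$ can serve as two of the $w$. We may therefore blow up $Z$, which introduces the polar coordinates
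$$(b,\nu)=c\,\Theta,\qquad c=t/s^2,\qquad \Theta=(s,\mu)/t.$$
The new face is defined by $c$, and the lift of $B$ is defined by $\Theta_0=s/t$. Next we blow up the corner $a=\Theta_0=0$, writing
$$(a,\Theta_0)=x_3\,(x_1,x_2),\qquad (x_1,x_2)=(\sin\psi,\cos\psi),\qquad 0\le\psi\le\pi/2.$$
Finally, we change the smooth structure so that $x_4=\sqrt c$ is a defining function. Call the result $\hM$. Its boundary hypersurfaces $H_i=\{x_i=0\}$, some of which may be empty, have the defining functions
\begin{equation}\label{x}
x_1=\frac t\rho,\qquad x_2=\frac r\rho,\qquad x_3=\frac{s\rho}{rt},\qquad x_4=\frac{\sqrt t}{s}.
\end{equation}
Give $H_1$ the weight $0$ and the others the weight $\frac12$. Then
\begin{equation}\label{mono}
v_{1/2}=x_2x_3x_4=\frac1{\sqrt t},\qquad x_1x_3x_4=\frac{\sqrt t}{r},\qquad v=x_1x_2x_3x_4=\frac{\sqrt t}{\rho}.
\end{equation}
In particular, $\rho=(v\,v_{1/2})^{-1}$ is a distance function. We count $H_1$ and $H_3$ as one hypersurface for each component of $\pa F$.

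\begin{proposition}\label{corners}
Let $\beta:\hM\to\bM$ be the blow-down map. Then $\hM$ has fibered corners for the maps
$$\phi_1=\beta:H_1\to\pa F,\qquad \phi_2=\Theta:H_2\to\bbS^2,\qquad \phi_3=(\beta,\Theta,\psi):H_3\to\pa F\times\bbS^2\times[0,\tfrac\pi2],\qquad \phi_4=\mathrm{Id}.$$
The order is given by $H_i<H_j$ when $i<j$ and the two hypersurfaces meet.
\end{proposition}
\begin{proof}
The faces $H_1$ and $H_2$ are disjoint, since $x_1^2+x_2^2=1$. After the blow-up of $Z$, the following functions are part of a coordinate system: $(a,y)$ at points where $a=0$, together with $(\Theta_0,\vartheta)$ where $\Theta_0=0$ and $c$ where $c=0$. The last blow-up replaces $(a,\Theta_0)$ by $(x_3,\psi)$. So $\hM$ has charts that begin as follows:
$$\begin{array}{ll}
(x_1,y;\ x_3,\vartheta)\quad\text{on }H_1\cap H_3, &\qquad (x_1,y)\quad\text{on }H_1\setminus H_3,\\[2pt]
(x_2,\vartheta;\ x_3,y)\quad\text{on }H_2\cap H_3, &\qquad (x_2,\vartheta)\quad\text{on }H_2\setminus H_3,\\[2pt]
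(x_3,y,\vartheta,\psi)\quad\text{on }H_3\setminus(H_1\cup H_2).&
\end{array}$$
They continue with $(x_4,w)$ at points of $H_4$, and with $w$ elsewhere. These charts are adapted. Hence each $\phi_i$, and its restriction to a corner with a larger hypersurface, is a proper submersion to a connected base. It is therefore a surjective fiber bundle. The factorizations in Definition~\ref{fc} are evident. The order is transitive because $H_3\cap H_4$, if nonempty, maps onto the base of $\phi_3$, and so meets $H_1$ and $H_2$.
\end{proof}

\begin{proposition}\label{twisted}
The metric $h=g+|d\mu|^2$ is a twisted QFB metric on $\hM$.
\end{proposition}
\begin{proof}
Locally, $h$ is the sum of the squares of a $g$-orthonormal coframe on $\bM$ and of the components of $d\mu$. Let $\cE$ be the module these forms generate over $\CI(\hM)$. It suffices to prove that $v_{1/2}\cE$ is the module of sections of ${}^\gp T^*\hM$.

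By Lemma~\ref{Y}(2), $\cE=\langle dr,r\,dy,ds,d\mu,s\,df\rangle$, with $f\in\CI(Y)$. Apply \eqref{polar} first to $(s,\mu)=t\Theta$ and then to $(r,t)=\rho(\cos\psi,\sin\psi)$. This gives
$$\cE=\langle d\rho,\ \rho\,d\psi,\ r\,dy,\ t\,d\Theta,\ s\,df\rangle.$$
By \eqref{x} and \eqref{mono}, this is the same as
\begin{equation}\label{key}
v_{1/2}\cE=\Big\langle\frac{d\log\rho}{v},\ \ \frac{d\psi}{v},\ \ \frac{dy}{x_1x_3x_4},\ \ \frac{d\Theta}{x_2x_3x_4},\ \ \frac{df}{x_4}\Big\rangle.
\end{equation}
The first generator is a section of ${}^\gp T^*\hM$ by definition. The others are sections by \eqref{rule}, since each numerator is constant on the fibers of the faces in its denominator.

Conversely, we find the basis \eqref{basis} in \eqref{key}, using the charts of Proposition~\ref{corners}. For $R=r,s,t,\rho$ we have $dR\in\cE$ and $s/R\in\CI(\hM)$, so $d\log R/x_4\in v_{1/2}\cE$. By \eqref{x}, every $d\log x_j/x_4$ then lies in $v_{1/2}\cE$. So does $d\varphi/x_4$ for every $\varphi\in\CI(\hM)$, since $\varphi$ is locally a smooth function of the $x_j$, of $\Theta$ and of functions on $Y$. This accounts for the basis elements involving $dw$ and $dx_3$. Up to positive smooth factors, the remaining ones are among
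$$\frac{d\log\rho}{v},\qquad \frac{d(x_1,y)}{x_1x_3x_4},\qquad \frac{d(x_2,\vartheta)}{x_2x_3x_4},\qquad \frac{d(y,\vartheta,\psi)}{x_3x_4}.$$
These lie in \eqref{key}, because $x_1$ and $x_2$ are smooth functions of $\psi$, and $\vartheta$ is a smooth function of $\Theta$.
\end{proof}

\begin{theorem}\label{main}
Assume (A1) and (A2). Near $H_2\cup H_3\cup H_4$, the orbits of $\xi$ form a foliation $\cF$ as in Definition~\ref{fol}, and $g_\sigma$ is a twisted quasi-foliated boundary metric on $\hM$ for this foliation. In particular, $g_\sigma$ is complete and has bounded geometry.
\end{theorem}
\begin{proof}
The field $\xi$ annihilates $a$, $b$, $\nu$ and $y$. So it lifts smoothly to $\hM$, where it annihilates $x_j$, $y$, $\Theta$, $\psi$ and $\rho$. It is thus tangent to the fibers of $\phi_1$, $\phi_2$ and $\phi_3$. By Lemma~\ref{Y}(1), it has no zero on $H_2\cup H_3\cup H_4$, which is the preimage of $B$. Its orbits therefore form a foliation of the required kind.

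Near this set, choose the coordinates $w$ in Proposition~\ref{corners} so that $\xi=\pa/\pa w_0$. By \eqref{basis}, $\cV_\cT$ has a basis that consists of lifts of a twisted basis of the leaf space, together with $v_{1/2}\xi$ (or $v_{1/2}x_4\xi$ at points of $H_4$). Hence
$$\cV_\cF=\cV_\cT+\CI(\hM)\,\xi.$$
This identity also holds where $v_{1/2}>0$, since there $\xi\in\cV_\cT$.

By Proposition~\ref{twisted}, $h^{-1}=\sum_jV_j\otimes V_j$ for a local basis $V_j$ of $\cV_\cT$. By Lemma~\ref{cheeger},
$$g_\sigma^{-1}=\sum_jV_j\otimes V_j+\xi\otimes\xi.$$
This is a sum of squares of generators of $\cV_\cF$, so it is smooth and positive definite up to the boundary.
\end{proof}

The next proposition completes the proof of Theorem~\ref{B}. The matrix $\Phi$ in its proof is that of the generalized Gibbons-Hawking ansatz \cite{PP,BD}.

\begin{proposition}\label{vol}
For $M=M_\zeta$ of dimension $4n$, the $g_\sigma$-balls of radius $R\ge1$ about a fixed point have volume comparable to $R^{4n-1}$.
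\end{proposition}
\begin{proof}
Near the boundary, $d\rho$ is part of a basis of ${}^\cT T^*\hM$, and $\xi\rho=0$. So $|d\rho|_{g_\sigma}=|d\rho|_h$ is bounded above and below outside a compact set. Following the gradient of $\rho$ shows that $\rho$ is comparable to the distance from a fixed point. Now $r^2=1+2\sum_l|X_l|$ and $s\le Cr$. We may therefore replace the balls by the preimages of the sets
$$\Omega_R=\{|\mu|\le R,\ \ |X_l|\le R^2\text{ for all }l\}\subset P.$$
On $P$, the function $X_l$ is affine with linear part $u_l$. The function $\mu$ is affine with linear part $u_0\ne0$, the image of $\sigma(1)$ in $\bbR^n$.

We work on the set of full measure where all $X_l\ne0$. The generators of $T^d$ on $\bbH^d$ have Gram matrix $\operatorname{diag}(2|X_l|)$. Passing to the quotient norm, the generators of $T^n$ on $(M,g)$ have Gram matrix $\Phi^{-1}$, where
$$\Phi=\sum_{l=1}^d\frac{u_lu_l^T}{2|X_l|}.$$
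The orbits have volume proportional to $(\det\Phi)^{-1/2}$, and the map $M\to P$ has Jacobian proportional to $(\det\Phi)^{-3/2}$. So the volume of $g$ pushes forward to a constant times $\det\Phi$.

By Lemma~\ref{cheeger}, $g_\sigma$ is obtained from $g$ by multiplying by $s^2$ in the three directions $J_\alpha\xi$ and dividing by $s^2$ in the direction $\xi$. Its volume form is thus $s^2=1+u_0^T\Phi^{-1}u_0$ times that of $g$. By the Cauchy-Binet formula, it pushes forward to a constant times
$$\det(\Phi+u_0u_0^T)=\sum_{K\subset\{0,\dots,d\},\ |K|=n}\det(u_l)_{l\in K}^2\prod_{l\in K\setminus\{0\}}\frac1{2|X_l|}.$$

Consider a nonzero term with $0\in K$; there is at least one. Then $\mu$ and the $X_l$, $l\in K\setminus\{0\}$, are affine coordinates on $P$. For large $R$, the set $\Omega_R$ lies between two products of balls, with radius $R$ for $\mu$ and radii comparable to $R^2$ for the $X_l$. The term therefore has integral comparable to $R^3(R^4)^{n-1}=R^{4n-1}$.

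In a nonzero term with $0\notin K$, the $X_l$, $l\in K$, are coordinates, and $\mu$ depends on at least one of them. Once the others are fixed, that one is confined to a ball of radius $CR$. The integral is then $O(R^2(R^4)^{n-1})$, which is of lower order.
\end{proof}

\begin{remark}\label{compare}
In \cite{R}, the faces $H_1$ and $H_3$ come only from the subspace of $\bbH^d$ fixed by $\sigma$. When this subspace accounts for all of $\pa F$, our faces, bases, weights and foliation are the ones described there.

However, $\xi$ also vanishes wherever $\sigma(1)$ acts like an element of $\gn$. For example, take $T^*\mathbb{CP}^3$, with $N$ the diagonal circle, and $\sigma(1)=(1,1,2,2)$. Then $\sigma$ fixes only the origin of $\bbH^4$, while $\xi$ vanishes on two copies of $T^*\mathbb{CP}^1$. No change of $\sigma$ modulo $\gn$ detects both copies. In such a case the orbits do not foliate a neighborhood of the faces of weight $\frac12$ in the compactification of \cite{R}, and the additional faces of $\hM$ are needed.
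\end{remark}

\section{Deformations of maximal order of flat space}\label{s5}

\begin{proof}[Proof of Theorem~\ref{C}]
Here $\sigma\in\mathrm{GL}(d,\bbR)$, and we put $\Lambda=\sigma\sigma^T$. Apply Example~\ref{mb} to the space $E=(\bbR^3)^d$ of the variables $X=(X_1,\dots,X_d)$, with $\cL$ the family of all subsets. Near a boundary point, put $I=I_k$. Each $\omega_j$ has full support, so $1/|X_l|$ and $X_l/|X_l|$ are smooth for $l\in I$.

Let $W$ be the closure of $\bbH^d$ in $\widetilde E\times(\overline\bbH)^d$. Its charts are obtained from those of $\widetilde E$ in two steps. For $l\in I$, add an angle $\theta_l$ on the Hopf fiber over $X_l/|X_l|$. For $l\notin I$, replace $X_l$ by $q_l$. These charts are adapted to the pulled back fibrations, so $W$ has fibered corners. Take zero weights and $\rho=\sqrt{1+|X|^2}$. The QFB cotangent bundle then has the basis
$$dX_l,\ \ \eta_l\quad(l\in I),\qquad dq_l\quad(l\notin I).$$
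Here $\eta_l$ is the Hopf connection form. It may replace $d\theta_l$ because the difference is a smooth combination of the $dX_l$.

Since $|dq_l|^2=|dX_l|^2/(2|X_l|)+2|X_l|\eta_l^2$, we have $h=h'+\sum_{l\in I}2|X_l|\eta_l^2$, where
$$h'=\sum_{l\notin I}|dq_l|^2+\sum_{l\in I}\frac{|dX_l|^2}{2|X_l|}+\sum_{i,l}\Lambda_{il}\,dX_i\cdot dX_l.$$
The form $h'$ is a smooth metric on the common kernel of the $\eta_l$, $l\in I$. Let $\xi_l$ generate the $l$-th circle of $T^d$. Lemma~\ref{cheeger} gives
$$g_\sigma^{-1}=(h')^{-1}+\sum_{l\in I}\frac{\xi_l\otimes\xi_l}{2|X_l|}+\sum_{i,l}\Lambda_{il}\,\xi_i\otimes\xi_l.$$
This is smooth, and it is positive definite because $\Lambda$ is. So $g_\sigma$ is QFB.

Where all $X_l\neq0$, the same computation gives
$$g_\sigma=\sum_{i,l}\Phi_{il}\,dX_i\cdot dX_l+\sum_{i,l}(\Phi^{-1})_{il}\,\eta_i\eta_l,\qquad \Phi=\Lambda+\operatorname{diag}\Big(\frac1{2|X_l|}\Big).$$
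Hence $X$ is a $1$-Lipschitz surjection onto $E$ with the Euclidean norm $|\cdot|_\Lambda$, and its fibers have bounded diameter. A generic segment with direction vector $V$ has a horizontal lift of length at most
$$|V|_\Lambda+\sum_l\int_0^1\frac{|V_l|\,d\tau}{\sqrt{2|X_l+\tau V_l|}}\ \le\ |V|_\Lambda+2\sum_l|V_l|^{1/2}.$$
So $X$ distorts distances on a ball of radius $R\geq1$ by $O(\sqrt R)$, and every tangent cone at infinity is $(E,|\cdot|_\Lambda)$. Finally, the volume pushes forward to a constant times $\det\Phi$, and
$$\det\Lambda\le\det\Phi\le C\prod_l\big(1+|X_l|^{-1}\big).$$
The volume growth is therefore of order $3d$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALN} B. Ammann, R. Lauter and V. Nistor, \emph{On the geometry of Riemannian manifolds with a Lie structure at infinity}, Int. J. Math. Math. Sci. (2004), 161--193.
\bibitem{Bi} R. Bielawski, \emph{Complete hyper-K\"ahler $4n$-manifolds with a local tri-Hamiltonian $\bbR^n$-action}, Math. Ann. 314 (1999), 505--528.
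\bibitem{BD} R. Bielawski and A. Dancer, \emph{The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. 8 (2000), 727--760.
\bibitem{Bui} Q.-T. Bui, \emph{Injectivity radius of manifolds with a Lie structure at infinity}, Ann. Math. Blaise Pascal 29 (2022).
\bibitem{Ch} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973), 623--628.
\bibitem{CDR} R. Conlon, A. Degeratu and F. Rochon, \emph{Quasi-asymptotically conical Calabi-Yau manifolds}, Geom. Topol. 23 (2019), 29--100.
\bibitem{CR} R. Conlon and F. Rochon, \emph{Warped quasi-asymptotically conical Calabi-Yau metrics}, arXiv:2308.02155.
\bibitem{DM} A. Degeratu and R. Mazzeo, \emph{Fredholm theory for elliptic operators on quasi-asymptotically conical spaces}, Proc. Lond. Math. Soc. 116 (2018).
\bibitem{DR} P. Dimakis and F. Rochon, \emph{Asymptotic geometry at infinity of quiver varieties}, arXiv:2410.15424.
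\bibitem{GRG} G. Gibbons, P. Rychenkova and R. Goto, \emph{HyperK\"ahler quotient construction of BPS monopole moduli spaces}, Comm. Math. Phys. 186 (1997).
\bibitem{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987), 535--589.
\bibitem{Ko} C. Kottke, \emph{Functorial compactification of linear spaces}, arXiv:1712.03902.
\bibitem{Kr} P. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. 29 (1989), 665--683.
\bibitem{Min} D. Min, \emph{Construction of higher-dimensional ALF Calabi-Yau metrics}, arXiv:2306.01866.
\bibitem{PP} H. Pedersen and Y. S. Poon, \emph{Hyper-K\"ahler metrics and a generalization of the Bogomolny equations}, Comm. Math. Phys. 117 (1988), 569--580.
\bibitem{R} F. Rochon, \emph{G\'eom\'etrie \`a l'infini des vari\'et\'es hyperk\"ahl\'eriennes toriques}, arXiv:2507.09451.
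\end{thebibliography}

\end{document}
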